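\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator*{\EE}{\mathbb{E}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\fpa}[1]{\left\lVert #1 \right\rVert_{\RR/\ZZ}}

\title[Automatic weights: a short proof]{A short proof that automatic sequences\\ are good weights for ergodic theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

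\begin{document}

\begin{abstract}
We give short proofs of the three theorems of Eisner and Konieczny on ergodic averages weighted by automatic sequences. The main step is a power saving, uniform over polynomial phases of bounded degree, for exponential sums of a totally balanced automatic sequence. We derive it from finiteness of the kernel, with no structure theory of automata and no equidistribution theorems. Linear phases are handled by submultiplicativity and compactness of the circle, and higher degrees by the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}

A weighted ergodic theorem asserts that, for a given sequence $a \colon \NN_0 \to \CC$ and polynomial $p$, the averages
\begin{equation}\label{eq:averages}
	A_N f = \EE_{n<N} a(n)\, T^{p(n)} f
\end{equation}
converge for a wide class of measure-preserving systems $(X,\mu,T)$ and functions $f$. The sequence $a$ is then called a \emph{good weight}. Classical examples for $p(n)=n$ are the linear phases of Wiener and Wintner \cite{WW} and the $q$-multiplicative sequences of Lesigne, Mauduit and Moss\'e \cite{LMM}. For nonlinear $p$ and $a=1$, almost everywhere convergence is a theorem of Bourgain \cite{Bou}.

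Eisner and Konieczny \cite{EK} added automatic sequences to this list by estimating their exponential sums. The first such estimate is Gelfond's power saving for the Thue--Morse sequence \cite{Gel}. Mauduit \cite{Mau} treated general automatic sequences and irrational linear phases, and Drappeau and M\"ullner \cite{DrM} treated phases given by rational functions modulo an integer. Later, Byszewski, Konieczny and M\"ullner \cite{BKM} proved power decay of all Gowers norms for automatic sequences orthogonal to the periodic ones; see Fan and Konieczny \cite{FK} for the $q$-multiplicative case. The theorem of \cite{BKM} implies the uniform estimates of \cite{EK}, but its proof is much longer and rests on a theory of group extensions of automata.

Our aim is a short proof of the three main theorems of \cite{EK}. In all three statements, $p \in \ZZ[x]$ satisfies $p(\NN_0) \subset \NN_0$, and $A_N f$ is given by \eqref{eq:averages}.

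\begin{alphatheorem}\label{thm:A}
Suppose that $a$ is automatic, $p$ is nonconstant and $(X,\mu,T)$ is totally ergodic. If $1 \leq r < \infty$ and $f \in L^r(\mu)$ has integral $0$, then $A_N f \to 0$ in $L^r(\mu)$.
\end{alphatheorem}

\begin{remark*}
The arXiv version of \cite{EK} prints the hypothesis $f \in L^1$ together with convergence in $L^2$. This is a misprint: the proof there takes $f \in L^2$, and otherwise $A_N f$ need not lie in $L^2$. Theorem \ref{thm:A} covers both $r=1$ and $r=2$.
\end{remark*}

A bounded sequence $a$ is \emph{totally balanced} if $\EE_{n<N} a(qn+j) \to 0$ for all $q \in \NN$ and $j \in \NN_0$. By finite Fourier expansion, this is equivalent to $\EE_{n<N} a(n) e(n\alpha) \to 0$ for all $\alpha \in \QQ$. In the pointwise theorems we assume that
\begin{equation}\label{eq:f}
	f \in L^r(\mu) \text{ for some } r>1, \qquad \text{or} \qquad f \in L^1(\mu) \text{ and } \deg p \leq 1.
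\end{equation}

\begin{alphatheorem}\label{thm:B}
Suppose that $a$ is automatic and totally balanced. In every measure-preserving system, $A_N f \to 0$ almost everywhere whenever \eqref{eq:f} holds.
\end{alphatheorem}

\begin{remark*}
In \cite{EK} this is proved for $p(n)=n$, and the nonlinear case is left open. That case is now known, since it follows from \cite[Theorem A]{BKM} and \cite[Corollary 2]{Fan}.
\end{remark*}

The last theorem concerns invertible sequences, which are defined in Section \ref{sec:def}.

\begin{alphatheorem}\label{thm:C}
Suppose that $a$ is an invertible automatic sequence. In every measure-preserving system, $A_N f$ converges almost everywhere whenever \eqref{eq:f} holds.
\end{alphatheorem}

There are two simplifications. For linear phases, \cite[Sections 6--8]{EK} reduces to strongly aperiodic automata, applies the Perron--Frobenius theorem, and combines major and minor arc estimates along the digits of the frequency. We replace this by the compactness argument of Lemma \ref{lem:linear}. For higher degrees, \cite[Section 9]{EK} applies van der Corput's inequality. This produces new weights $a(n)\overline{a(n+h)}$, and invertibility is needed to control them. We instead remove the weight altogether with one application of Cauchy--Schwarz (Lemma \ref{lem:diff}).

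We use no result of \cite{EK} or \cite{BKM}. Apart from textbook facts, the only input is the unweighted ergodic theorem of Birkhoff and Bourgain, which is the case $a=1$ of Theorem \ref{thm:C}. Earlier ideas are credited where they appear.

\subsection*{Notation}
We put $\NN = \{1,2,\dots\}$, $\NN_0 = \NN \cup \{0\}$ and $e(\theta) = e^{2\pi i \theta}$, and $\fpa{\theta}$ is the distance from $\theta$ to $\ZZ$. The symbol $\EE$ denotes the average over a finite set, and a range $n<N$ starts at $0$. Intervals are finite nonempty intervals of $\NN_0$. Constants implied by $\ll$ and $O(\cdot)$ may depend on the sequence $a$, the base $k$ and the degree $d$, and on nothing else.

\section{Definitions}\label{sec:def}

\subsection*{Automatic sequences}
Fix $k \geq 2$. A \emph{$k$-automaton} consists of a finite set $S$ of states, an initial state $s_0$, and maps $\delta \colon S \times \{0,\dots,k-1\} \to S$ and $\tau \colon S \to \CC$. Started at $s \in S$, it reads the base $k$ digits of $n$, least significant first, and changes state according to $\delta$. Let $a_s(n)$ be the value of $\tau$ at the final state. The sequence $a = a_{s_0}$ is called \emph{$k$-automatic}. As in \cite{EK}, all automata are assumed to ignore leading zeros, that is, $\tau(\delta(s,0)) = \tau(s)$; every automatic sequence is produced by such an automaton \cite[Chapter 5]{AS}. Thus
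\begin{equation}\label{eq:states}
	a_s(kn+j) = a_{\delta(s,j)}(n) \qquad (n \in \NN_0,\ 0 \leq j<k).
\end{equation}
The sequence $a$ is \emph{invertible} if the automaton can be chosen so that each $\delta(\cdot,j)$ is a permutation of $S$.

For $L \in \NN_0$ and $0 \leq j<k^L$, define an operator on sequences by
\[
	(R_{L,j}\, b)(n) = b(k^L n + j).
\]
The \emph{kernel} $\cN_k(a)$ is the set of all sequences $R_{L,j}\,a$. Since
\begin{equation}\label{eq:compose}
	R_{M,i}\, R_{L,j} = R_{L+M,\, k^L i + j},
\end{equation}
each of these operators maps the kernel into itself. By \eqref{eq:states}, an automatic sequence has a finite kernel. Conversely, a sequence with a finite kernel is automatic: take $S = \cN_k(a)$, $\delta(b,j) = R_{1,j}b$ and $\tau(b) = b(0)$. It follows that linear combinations of $k$-automatic sequences are $k$-automatic.

\subsection*{Measure-preserving systems}
In a measure-preserving system $(X,\mu,T)$ the measure $\mu$ is a probability measure, and we write $Tf = f \circ T$. The system is \emph{totally ergodic} if $T^q$ is ergodic for all $q \in \NN$. By Herglotz's theorem, each $f \in L^2(\mu)$ has a finite \emph{spectral measure} $\sigma_f$ on $\RR/\ZZ$ such that, for all finite sums over $n \geq 0$,
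\begin{equation}\label{eq:spectral}
	\Big\lVert \sum_n c_n T^n f \Big\rVert_2^2 = \int \Big| \sum_n c_n e(n\alpha) \Big|^2 d\sigma_f(\alpha).
\end{equation}

\begin{theorem}[Birkhoff; Bourgain \cite{Bou}]\label{thm:unweighted}
Let $p \in \ZZ[x]$ with $p(\NN_0) \subset \NN_0$. In every measure-preserving system, $\EE_{n<N} T^{p(n)} f$ converges almost everywhere whenever \eqref{eq:f} holds.
\end{theorem}

Here $T$ need not be invertible: the conclusion depends only on the law of the stationary process $(T^n f)_{n \geq 0}$, which has a two-sided extension.

\section{Outline}

We first reduce the ergodic theorems to estimates of exponential sums. Both reductions are standard and are also the starting point of \cite{EK}; for the second, compare \cite[Corollary 2]{Fan}. In this section $a$ is any bounded sequence, and $p \in \ZZ[x]$ satisfies $p(\NN_0) \subset \NN_0$.

\begin{proposition}\label{prop:red-mean}
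Suppose that $\EE_{n<N} a(n) e(\alpha p(n)) \to 0$ for all irrational $\alpha$. If $(X,\mu,T)$ is totally ergodic, $1 \leq r<\infty$ and $f \in L^r(\mu)$ has integral $0$, then $\norm{A_N f}_r \to 0$.
\end{proposition}

\begin{proof}
The operators $A_N$ are uniformly bounded on $L^r$, so we may assume that $f$ is bounded. By \eqref{eq:spectral} and the mean ergodic theorem for $T^q$,
\[
	\sigma_f\big(\{\alpha : q\alpha = 0\}\big) = \lim_{N \to \infty} \Big\lVert \EE_{n<N} T^{qn} f \Big\rVert_2^2 = 0 \qquad (q \in \NN).
\]
Hence $\sigma_f$-almost every $\alpha$ is irrational, and $\norm{A_N f}_2 \to 0$ by \eqref{eq:spectral} and dominated convergence. The functions $A_N f$ are uniformly bounded, so they also tend to $0$ in $L^r$.
\end{proof}

\begin{proposition}\label{prop:red-pointwise}
Suppose that $\sup_{\alpha} \abs{\EE_{n<N} a(n) e(\alpha p(n))} \leq C N^{-c}$ for some $C,c>0$ and all $N$. Then $A_N f \to 0$ almost everywhere whenever \eqref{eq:f} holds.
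\end{proposition}

\begin{proof}
Let $g$ be bounded. Fix an integer $t>1/c$ and put $N_j = j^t$. By \eqref{eq:spectral} we have $\sum_j \norm{A_{N_j} g}_2^2 < \infty$, so $A_{N_j} g \to 0$ almost everywhere. Since $a$ and $g$ are bounded and $N_{j+1}/N_j \to 1$, also $A_N g \to 0$ almost everywhere. Therefore, almost everywhere,
\[
	\limsup_{N \to \infty} \abs{A_N f} \leq \norm{a}_\infty \lim_{N \to \infty} \EE_{n<N} T^{p(n)} \abs{f-g},
\]
where the limit exists by Theorem \ref{thm:unweighted}. By Fatou's lemma the right side has integral at most $\norm{a}_\infty \norm{f-g}_1$, which can be made arbitrarily small.
\end{proof}

Section \ref{sec:prelim} sets up one tool for linear phases and one for higher degrees. Sections \ref{sec:mean} and \ref{sec:pointwise} use them to verify the hypotheses of the two propositions. In Section \ref{sec:inv} we split an invertible sequence into a periodic and a totally balanced part, which reduces Theorem \ref{thm:C} to Theorem \ref{thm:B}.

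\section{Preliminaries}\label{sec:prelim}

From now on $a$ is a $k$-automatic sequence. A \emph{block} is an interval of the form $[mk^L,(m+1)k^L)$ with $m,L \in \NN_0$. If $H$ is a power of $k$, then every interval $J$ is a disjoint union of blocks of length $H$ and fewer than $2H$ other points. Hence every bounded sequence $x$ satisfies
\begin{equation}\label{eq:blocks}
	\Big| \EE_{n \in J} x(n) \Big| \leq \sup_{\substack{I \text{ block} \\ \abs{I} = H}} \Big| \EE_{n \in I} x(n) \Big| + \frac{2H}{\abs{J}} \norm{x}_\infty.
\end{equation}

\subsection*{Linear phases}
Let $V$ be the linear span of $\cN_k(a)$, with the supremum norm. It has finite dimension, and each $R_{L,j}$ acts on it with operator norm at most $1$. For $\alpha \in \RR/\ZZ$ put
\[
	P_L(\alpha) = \EE_{j<k^L} e(j\alpha)\, R_{L,j} \colon V \to V.
\]
For the Thue--Morse sequence, $V$ is a line and $P_L(\alpha)$ is Gelfond's product $\prod_{l<L} \frac12 (1-e(2^l\alpha))$. In general these operators are a form of the matrix Riesz products of substitution dynamics \cite{Que,BS}. The definition gives
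\begin{equation}\label{eq:meaning}
	\norm{P_L(\alpha) b}_\infty = \sup_{\substack{I \text{ block} \\ \abs{I} = k^L}} \Big| \EE_{n \in I} b(n) e(n\alpha) \Big| \qquad (b \in V),
\end{equation}
and \eqref{eq:compose} gives
\begin{equation}\label{eq:cocycle}
	P_{L+M}(\alpha) = P_M(k^L \alpha)\, P_L(\alpha).
\end{equation}
All these operators have norm at most $1$, so $\norm{P_L(\alpha)}$ is nonincreasing in $L$.

\subsection*{Polynomial phases}
The next lemma differences the phase and discards the weight. Drappeau and M\"ullner \cite[Proposition 1]{DrM} obtained a related bound by two-point correlations, using transducers and a carry property. Finiteness of the kernel is enough for our version.

\begin{lemma}\label{lem:diff}
Let $K>1$ be a power of $k$, let $I$ be a block with $\abs{I} \geq K$, and let $I'$ be the block such that $I = \{Km+j : m \in I',\ 0 \leq j<K\}$. For every $p \in \RR[x]$ there exist $0 \leq i<j<K$ such that
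\[
	\Big| \EE_{n \in I} a(n) e(p(n)) \Big|^2 \ll \frac1K + \Big| \EE_{m \in I'} e\big(p(Km+j) - p(Km+i)\big) \Big|.
\]
\end{lemma}

\begin{proof}
For $b \in \cN_k(a)$, let $D_b$ be the set of $j<K$ such that $a(Km+j) = b(m)$ for all $m \in \NN_0$. These sets partition $\{0,\dots,K-1\}$, so
\[
	\EE_{n \in I} a(n) e(p(n)) = \sum_{b \in \cN_k(a)} \EE_{m \in I'} b(m) F_b(m), \qquad F_b(m) = \frac1K \sum_{j \in D_b} e(p(Km+j)).
\]
By Cauchy--Schwarz, the squared modulus of this is at most $\abs{\cN_k(a)} \norm{a}_\infty^2$ times
\[
	\sum_{b} \EE_{m \in I'} \abs{F_b(m)}^2 \leq \frac{1}{K^2} \sum_{i,j<K} \Big| \EE_{m \in I'} e\big(p(Km+j) - p(Km+i)\big) \Big|.
\]
The terms with $i=j$ contribute $1/K$. The other terms are symmetric in $i$ and $j$, and we choose the largest.
\end{proof}

Iterating in the manner of Weyl gives a crude Weyl inequality with an automatic weight. Its right side is read as $\infty$ if $q\alpha \in \ZZ$.

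\begin{lemma}\label{lem:weyl}
Let $d \geq 2$, let $K>1$ be a power of $k$, and let $I$ be a block with $\abs{I} \geq K^d$. Let $p \in \RR[x]$ have degree at most $d$, and let $\alpha$ be its coefficient of $x^d$. Then there is an integer $q$ with $1 \leq q \leq d!\, K^{d^2}$ such that
\[
	\Big| \EE_{n \in I} a(n) e(p(n)) \Big|^{2^{d-1}} \ll \frac1K + \frac{K^d}{\abs{I} \fpa{q\alpha}}.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:diff} once with the weight $a$, and then $d-2$ times with the constant weight $1$. Each application divides the length of the block by $K$, and replaces a phase $\beta x^t + (\text{lower terms})$ by
\[
	t(j-i)K^{t-1} \beta\, x^{t-1} + (\text{lower terms}).
\]
The multiplier $t(j-i)K^{t-1}$ is a positive integer not exceeding $tK^d$. Combining the $d-1$ inequalities by repeated squaring, we get
\[
	\Big| \EE_{n \in I} a(n) e(p(n)) \Big|^{2^{d-1}} \ll \frac1K + \Big| \EE_{m \in J} e(q\alpha m) \Big|,
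\]
where $1 \leq q \leq d!\,K^{d^2}$ and $J$ is a block of length $\abs{I}/K^{d-1}$. Summing the geometric series bounds the last term by $1/(2\abs{J}\fpa{q\alpha})$.
\end{proof}

\section{Mean convergence}\label{sec:mean}

Theorem \ref{thm:A} rests on the following qualitative estimate.

\begin{proposition}\label{prop:qual}
If $p \in \RR[x]$ is nonconstant and has an irrational leading coefficient, then $\EE_{n<N} a(n) e(p(n)) \to 0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:A}, assuming Proposition \ref{prop:qual}]
If $p \in \ZZ[x]$ is nonconstant and $\alpha$ is irrational, then $\alpha p$ has an irrational leading coefficient. So Proposition \ref{prop:red-mean} applies.
\end{proof}

The linear case goes back to Mauduit \cite{Mau}. We obtain cancellation from two strings of digits with the same effect on the kernel; a similar device is used in \cite{Mul}.

\begin{lemma}\label{lem:irrational}
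If $\alpha$ is irrational, then $\norm{P_L(\alpha)} \to 0$ as $L \to \infty$.
\end{lemma}

\begin{proof}
There are only finitely many maps from $\cN_k(a)$ to itself. Hence for some $K = k^l$ there exist $0 \leq i<j<K$ with $R_{l,i} = R_{l,j}$ on $V$. Put $h = j-i$. Grouping these two terms of $P_l(\beta)$ gives
\begin{equation}\label{eq:pair}
	\norm{P_l(\beta)} \leq \frac{K-2+\abs{1+e(h\beta)}}{K} \qquad (\beta \in \RR/\ZZ).
\end{equation}
The numbers $x_\nu = \fpa{hK^\nu \alpha}$ are positive, and $x_{\nu+1} = Kx_\nu$ whenever $x_\nu \leq 1/(2K)$. So $x_\nu > 1/(2K)$ for infinitely many $\nu$. For these $\nu$, \eqref{eq:pair} bounds $\norm{P_l(K^\nu\alpha)}$ by a fixed constant less than $1$. By \eqref{eq:cocycle},
\[
	\norm{P_L(\alpha)} \leq \prod_{\nu < \lfloor L/l \rfloor} \norm{P_l(K^\nu \alpha)} \to 0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:qual}]
Let $p$ have degree $d$ and leading coefficient $\alpha$. Let $B_L$ be the supremum of $\abs{\EE_{n \in I} a(n) e(p(n))}$ over blocks $I$ of length $k^L$. By \eqref{eq:blocks}, it suffices to show that $B_L \to 0$. For $d=1$ this follows from Lemma \ref{lem:irrational} and \eqref{eq:meaning}.

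For $d \geq 2$, fix $K$ in Lemma \ref{lem:weyl}. Only finitely many $q$ can occur, and $\fpa{q\alpha}>0$ for each of them. Hence $\limsup_L B_L^{2^{d-1}} \ll 1/K$. Now let $K \to \infty$.
\end{proof}

\section{Pointwise convergence}\label{sec:pointwise}

Theorem \ref{thm:B} requires a uniform estimate with a rate.

\begin{proposition}\label{prop:quant}
Suppose that $a$ is totally balanced, and let $d \in \NN$. There is $c>0$ such that, for all intervals $J$ and all $p \in \RR[x]$ of degree at most $d$,
\begin{equation}\label{eq:quant}
	\Big| \EE_{n \in J} a(n) e(p(n)) \Big| \ll \abs{J}^{-c}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:B}, assuming Proposition \ref{prop:quant}]
Apply \eqref{eq:quant} to the polynomials $\alpha p$ with $\alpha \in \RR$, and use Proposition \ref{prop:red-pointwise}.
\end{proof}

We begin with linear phases. Fan and Konieczny \cite[Section 2]{FK} used compactness to show that pointwise decay of Fourier sums is automatically uniform for $q$-multiplicative sequences. When compactness is applied to the operator norms $\norm{P_L(\alpha)}$, the identity \eqref{eq:cocycle} supplies an exponential rate as well.

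\begin{lemma}\label{lem:linear}
If $a$ is totally balanced, then there is $l \in \NN$ such that $\norm{P_L(\alpha)} \leq 2^{-\lfloor L/l \rfloor}$ for all $L$ and $\alpha$.
\end{lemma}

\begin{proof}
We first check that $\norm{P_L(\alpha)} \to 0$ for each fixed $\alpha$. By Lemma \ref{lem:irrational} we may assume that $\alpha$ is rational. Every $b \in V$ is totally balanced, being a linear combination of restrictions of $a$ to arithmetic progressions. Thus $\sum_{n<N} b(n) e(n\alpha) = o(N)$, and for each fixed $m$,
\[
	\abs{(P_L(\alpha) b)(m)} = \frac{1}{k^L} \Big| \sum_{mk^L \leq n < (m+1)k^L} b(n) e(n\alpha) \Big| \to 0 \qquad (L \to \infty).
\]
In a finite-dimensional space of sequences, pointwise convergence implies convergence in norm. Letting $b$ run through a basis of $V$, we get $\norm{P_L(\alpha)} \to 0$.

The sets $\{\alpha \in \RR/\ZZ : \norm{P_L(\alpha)} < 1/2\}$, $L \in \NN$, therefore cover the circle. They are open and increase with $L$. By compactness one of them, say with $L=l$, is the whole circle. The lemma now follows from \eqref{eq:cocycle}.
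\end{proof}

The induction on the degree follows the dichotomy of \cite[Section 9]{EK}: either differencing gives a saving, or the phase simplifies on short intervals, up to a periodic factor. We lower the degree by just one at a time, so only the leading coefficient has to be controlled.

\begin{proof}[Proof of Proposition \ref{prop:quant}]
For each $d$ it suffices to prove \eqref{eq:quant} for blocks. The general case then follows, with a smaller exponent, from \eqref{eq:blocks} with $H$ the largest power of $k$ not exceeding $\abs{J}^{1/2}$. In particular, the case $d=1$ follows from Lemma \ref{lem:linear} and \eqref{eq:meaning}.

Let $d \geq 2$, and suppose that \eqref{eq:quant} holds in degree $d-1$ with an exponent $c \leq 1$. Let $J$ be a block of length $N$, and let $\alpha$ be the coefficient of $x^d$ in $p$. Put $\e = c/(8d^3)$. Let $K$ and $H$ be the largest powers of $k$ with
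\[
	K \leq N^{\e}, \qquad H \leq N^{1/(4d)}.
\]
We may assume that $N$ is large enough that $K>1$. Since $K^d \leq N^{1/4}$, Lemma \ref{lem:weyl} applies to $J$. It provides a positive integer $q \leq d!\,N^{c/(8d)}$.

\smallskip
\textit{Case 1: $\fpa{q\alpha} \geq N^{-1/2}$.} The bound of Lemma \ref{lem:weyl} gives
\[
	\Big| \EE_{n \in J} a(n) e(p(n)) \Big|^{2^{d-1}} \ll N^{-\e} + N^{-1/4}.
\]

\textit{Case 2: $\fpa{q\alpha} < N^{-1/2}$.} Write $\alpha = u/q + \theta$ with $u \in \ZZ$ and $\abs{\theta} < N^{-1/2}$. Consider any block $I = [n_0,n_0+H)$. We have
\[
	p(n) = \frac{u}{q}(n-n_0)^d + \theta (n-n_0)^d + p_I(n), \qquad \deg p_I \leq d-1.
\]
For $n \in I$, the middle term has modulus at most $N^{-1/2}H^d \leq N^{-1/4}$. The exponential of the first term is $q$-periodic and has modulus $1$, so it equals $\sum_{j<q} w_j e(jn/q)$ with $\abs{w_j} \leq 1$. As $d \geq 2$, each $p_I(n) + jn/q$ has degree at most $d-1$. By the inductive hypothesis,
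\begin{align*}
	\Big| \EE_{n \in I} a(n) e(p(n)) \Big|
	&\leq \sum_{j<q} \Big| \EE_{n \in I} a(n)\, e\big(p_I(n) + jn/q\big) \Big| + O(N^{-1/4}) \\
	&\ll qH^{-c} + N^{-1/4} \ll N^{-c/(8d)}.
\end{align*}
By \eqref{eq:blocks}, the same bound holds for the average over $J$.

\smallskip
In both cases \eqref{eq:quant} holds for the block $J$ with the exponent $\e/2^{d-1}$.
\end{proof}

\section{Invertible sequences}\label{sec:inv}

Invertibility enters only through the following decomposition. In \cite{EK} it is deduced from a theorem of Drmota and Morgenbesser \cite{DM}. We prove it directly, borrowing from \cite{DM} the idea of letting the digits act by unitary operators.

\begin{proposition}\label{prop:decomp}
If $a$ is invertible, then $a = a_{\mathrm{per}} + a_{\mathrm{bal}}$, where $a_{\mathrm{per}}$ is periodic and $a_{\mathrm{bal}}$ is $k$-automatic and totally balanced.
\end{proposition}

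\begin{proof}[Proof of Theorem \ref{thm:C}, assuming Proposition \ref{prop:decomp}]
The averages with weight $a_{\mathrm{bal}}$ tend to $0$ almost everywhere by Theorem \ref{thm:B}. Let $q$ be a period of $a_{\mathrm{per}}$, and let $N_j$ count the $n<N$ with $n \equiv j \pmod q$. Then
\[
	\EE_{n<N} a_{\mathrm{per}}(n)\, T^{p(n)} f = \sum_{j<q} a_{\mathrm{per}}(j) \frac{N_j}{N} \EE_{m<N_j} T^{p(qm+j)} f \qquad (N \geq q).
\]
Since $N_j/N \to 1/q$, this converges almost everywhere by Theorem \ref{thm:unweighted}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decomp}]
Take an automaton for $a$ in which every digit permutes $S$, and put $l = \abs{S}!$ and $K = k^l$. By \eqref{eq:states}, each $R_{1,j}^{\,l}$ is the identity on $V$; in particular so is $R_{l,0}$. Thus the $R_{1,j}$ permute $\cN_k(a)$ and generate a finite group $G$ of operators on $V$, which contains every $R_{L,j}$.

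Average an inner product on $V$ over $G$ to make it $G$-invariant, and denote its norm by $\norm{\cdot}_G$. The periodic sequences in $V$ form a $G$-invariant subspace $W$. Hence $W^\perp$ is also $G$-invariant, and every $P_L(\alpha)$ maps $W^\perp$ into itself without increasing $\norm{\cdot}_G$. All elements of $V = W \oplus W^\perp$ are $k$-automatic, so it remains to show that those of $W^\perp$ are totally balanced.

We claim that
\begin{equation}\label{eq:strict}
	\norm{P_{2l}(\alpha) b}_G < \norm{b}_G \qquad (\alpha \in \RR/\ZZ,\ 0 \neq b \in W^\perp).
\end{equation}
Suppose that equality holds for some $\alpha$ and $b$. Since $P_{2l}(\alpha) = P_l(K\alpha) P_l(\alpha)$, we have $\norm{P_l(\alpha) b}_G = \norm{b}_G$. Now $P_l(\alpha) b$ is the average of the vectors $e(j\alpha) R_{l,j} b$. They all have norm $\norm{b}_G$, and the one with $j=0$ is $b$. By strict convexity they are all equal:
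\begin{equation}\label{eq:equal}
	e(j\alpha) R_{l,j}\, b = b \qquad (0 \leq j<K).
\end{equation}
So $P_l(\alpha) b = b$, whence $\norm{P_l(K\alpha) b}_G = \norm{b}_G$, and \eqref{eq:equal} also holds with $K\alpha$ in place of $\alpha$. Comparing the two identities for $j=1$ gives $e(K\alpha) = e(\alpha)$; in particular $\alpha$ is rational. Together with \eqref{eq:equal}, this shows that $b'(n) = b(n) e(n\alpha)$ satisfies $b'(Kn+j) = b'(n)$ for all $n$ and all $j<K$. Hence $b'$ is constant and $b$ is periodic, contradicting $0 \neq b \in W^\perp$. This proves \eqref{eq:strict}.

The circle and the unit sphere of $W^\perp$ are compact, so there is $\lambda<1$ with $\norm{P_{2l}(\alpha) b}_G \leq \lambda \norm{b}_G$ for all $\alpha$ and all $b \in W^\perp$. For such $b$, \eqref{eq:cocycle} gives $P_L(\alpha) b \to 0$ in the norm $\norm{\cdot}_G$, and hence in the supremum norm. By \eqref{eq:meaning} and \eqref{eq:blocks}, $\EE_{n<N} b(n) e(n\alpha) \to 0$ for every $\alpha$. So $b$ is totally balanced.
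\end{proof}

\end{document}
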